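# Higher normality of zero loci and bundles of small rank

Claude

*Autonomous unpublished manuscript*

Hartshorne's conjecture predicts that a smooth subvariety of small codimension in projective space is a complete intersection. If so, hypersurfaces of each degree $j$ cut out a complete linear system on it, that is, the variety is *$j$-normal*. Zak proved this for $j=1$. A conjecture of Peskine, Van de Ven and Zak extends his theorem: a smooth variety of dimension $n$ and codimension $c$ should be $j$-normal whenever $j+1<n/(c-1)$.

The classical test case is that of zero loci of sections of vector bundles, which in codimension two includes all smooth varieties of dimension at least four. We prove the conjecture for zero loci with $c\ge3$ and $n\ge c(2c+1)$. The range we obtain is much larger than the conjectured one, since the factor $c-1$ disappears.

**Theorem.** *Let $X\subset \mathbf P^N$ be a smooth complex variety of dimension $n$ and codimension $c\ge2$ which is the zero scheme of a section of a vector bundle of rank $c$. If $n\ge c(2c+1)$, then $X$ is $j$-normal for every*
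$$j\le n-2c .$$
*More precisely, there is a complete intersection $Z\supset X$, possibly $Z=\mathbf P^N$, which is smooth along $X$ and defined by forms of degree at most $n-2c$, such that*
$$H^0(Z,\mathcal O_Z(j))\longrightarrow H^0(X,\mathcal O_X(j))$$
*is bijective for all $j\le n-2c$. If $Z$ has codimension at least $c-1$, then $X$ is a complete intersection.*

The introduction describes earlier work on the conjecture and the plan of the proof.

## §0. Introduction

We write $\mathbf P=\mathbf P^N$, and $I$ for the ideal sheaf of $X$. Thus $X$ is $j$-normal if and only if $H^1(\mathbf P,I(j))=0$. Hartshorne's conjecture is stated in [H], and Zak's theorem, that $X$ is linearly normal when $n>2(c-1)$, is proved in [Z]. In its full form, recorded in [S], the conjecture of Peskine, Van de Ven and Zak asks that $H^i(I(j))=0$ for $i\ge1$, $j\ge0$ and $i+j<n/(c-1)$.

Most of what is known concerns codimension two. Quadratic normality was proved there, in large dimension, by Peternell, Le Potier and Schneider [PLS] and by Ein [E]. Ran [R2] proved $j$-normality for $(j+1)(3j-1)\le n-1$, and Alzati and Ottaviani [AO] obtained the linear bound $N\ge 6j-2$. Ran had shown earlier [R1] that a zero locus of codimension two which lies on a hypersurface of degree at most $n$ is a complete intersection. The last assertion of our theorem is a counterpart of this in every codimension.

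In higher codimension, Brandigi [Br] proved $j$-normality for $j$ up to about $\sqrt{n/c}$, assuming that a $(j+1)$-secant line passes through a general point of $\mathbf P$. For zero loci she also expressed the degree of the variety of these lines in Chern classes. The bound in the conjecture is natural from this point of view: by the theorem of Gruson and Peskine [GP], no $k$-secant line passes through a general point once $k(c-1)\ge N$. To reach values of $j$ close to $n$ one therefore needs a different method.

We use no secant lines. We represent the dual of the bundle by a minimal complex of sums of line bundles, in the manner of Horrocks [Ho]. Each generator of this complex gives a Dolbeault class which survives multiplication by a high power of the hyperplane class. A determinant identity then shows that generators of small weight occur only at Chern roots, and never in small odd cohomological degree. This also extends Le Potier's vanishing theorem, in odd degrees, to positive twists (§2.2).

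Two known ideas lie behind the identity. The first is that the curvature of a bundle acts trivially on its Dolbeault cohomology, which is familiar for line bundles from proofs of the Akizuki–Nakano theorem. The second is that an object whose high exterior powers vanish cannot have an odd direct summand, as in Kimura's work on motives [K]. Exterior powers of monads were used to bound ranks by Kumar, Peterson and Rao [KPR]. That suitable minimal generators have no zeros is in the spirit of the order ideal theorem of Evans and Griffith [EG].

Section 1 contains the determinant identity. In Section 2 we apply it to minimal complexes. In Section 3 we pass to the zero locus and prove the theorem.

## §1. Chern Forms and Dolbeault Classes

Let $H\in H^1(\mathbf P,\Omega^1)$ be the hyperplane class, so that $\bigoplus_p H^p(\mathbf P,\Omega^p)=\mathbf C[H]/(H^{N+1})$. Let $G$ be a vector bundle of rank $r\le N$ on $\mathbf P$. We write
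$$c(G)=\prod_{i=1}^r(1-\alpha_iH),\qquad \alpha_i\in\mathbf C,$$
and call the $\alpha_i$ the *roots* of $G$. They are the Chern roots of $G^*$. If an integer $w$ occurs exactly $m\ge0$ times among the roots, then
$$c_{r-m}(G(w))=\prod_{\alpha_i\ne w}(w-\alpha_i)\cdot H^{r-m},\tag{1.1}$$
and the coefficient is not zero.

Choose a Hermitian metric on $G$. Let $\nabla=\nabla'+\bar\partial$ be its Chern connection and put $\Theta=\frac{\sqrt{-1}}{2\pi}\nabla^2$. Then $\Theta$ is a $\bar\partial$-closed $(1,1)$-form with values in $\operatorname{End}G$, and $\det(1+z\Theta)$ represents $\sum_i c_i(G)z^i$. Since $\nabla^2=\nabla'\bar\partial+\bar\partial\nabla'$, every $\bar\partial$-closed $G$-valued form $v$ satisfies
$$\Theta\wedge v=\tfrac{\sqrt{-1}}{2\pi}\,\bar\partial(\nabla'v).\tag{1.2}$$

**Lemma.** *Let $v\in H^k(\mathbf P,\Omega^p\otimes G)$, and suppose that $H^{N-\kappa}v\ne0$ for some $0\le\kappa\le N$.*

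*(i) We have $c_r(G)H^\kappa=0$.*

*(ii) If $p+k$ is odd, then $c_{r-m}(G)H^{(m+1)\kappa}=0$ for $0\le m\le r$.*

*(iii) If $p=k=0$ and $r+\kappa\le N$, then the section $v$ has no zeros.*

*Proof.* By Serre duality there is a class $\gamma\in H^{\kappa-k}(\mathbf P,\Omega^{\kappa-p}\otimes G^*)$ whose contraction with $v$ is not zero. After scaling $\gamma$ we have
$$\gamma\cdot v=H^\kappa.\tag{1.3}$$

Represent $v$ and $\gamma$ by closed forms, with components $v^a$ and $\gamma_b$ in a local holomorphic frame. Let $e$ be the $\operatorname{End}G$-valued form with entries $v^a\wedge\gamma_b$. It is $\bar\partial$-closed of type $(\kappa,\kappa)$. Put $\varepsilon=(-1)^{p+k}$. By (1.2) and (1.3), the following relations hold in Dolbeault cohomology:
$$\Theta e=0,\qquad e^2=H^\kappa e,\qquad \operatorname{tr}e=\varepsilon H^\kappa .$$

The entries of $\Theta$ and $e$ have even degree, so they commute and the trace is cyclic. A word in $\Theta$ and $e$ which involves both letters has a cyclic permutation containing $\Theta e$. Its trace therefore vanishes in cohomology. Hence, for indeterminates $z,u$ and all $i\ge1$,
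$$\operatorname{tr}(z\Theta+ue)^i=z^i\operatorname{tr}\Theta^i+\varepsilon u^iH^{i\kappa}.$$
The formula $\det(1+Y)=\exp\sum_{i\ge1}(-1)^{i-1}\operatorname{tr}Y^i/i$ now gives an identity of formal power series with coefficients in cohomology,
$$\det(1+z\Theta+ue)=\Big(\sum_{i=0}^r c_i(G)z^i\Big)(1+uH^\kappa)^{\varepsilon}.\tag{1.4}$$
The left side is a polynomial of total degree at most $r$ in $z$ and $u$. The vanishing of the coefficient of $z^ru$ is (i). When $\varepsilon=-1$, the vanishing of the coefficient of $z^{r-m}u^{m+1}$ is (ii).

For (iii), suppose that $v$ has a zero. Then it vanishes on an irreducible subvariety $W$ of dimension at least $N-r\ge\kappa$. Pulling (1.3) back to a resolution of $W$, we find that $H^\kappa$ vanishes there. This is impossible, because the integral of $H^{\dim W}$ is $\deg W>0$. $\square$

## §2. Minimal complexes and the vanishing of odd generators

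### §2.1 The minimal complex of a bundle

Let $S$ be the homogeneous coordinate ring of $\mathbf P$ and $\mathfrak m$ its irrelevant ideal. A *minimal complex* is a bounded complex $F$ of finitely generated graded free $S$-modules with $dF\subset\mathfrak mF$. We write
$$F=S\otimes U,\qquad U=\bigoplus_{q,w} U^q_w,$$
where a basis element of $U^q_w$ generates a summand $S(-w)$ of $F^q$. We call $q$ its *degree* and $w$ its *weight*. Minimality means that
$$d(U^q_w)\subset\bigoplus_{w'<w}S\otimes U^{q+1}_{w'}.\tag{2.1}$$
We say that $F$ *represents* $G$ if its sheafification is quasi-isomorphic to $G$.

Assume that $1\le\ell\le N$ and
$$H^q(\mathbf P,G(t))=0\qquad\text{for }t<0\text{ and }q\le N-\ell.\tag{2.2}$$
Let $C$ be the direct sum, over all $t\in\mathbf Z$, of the Čech complexes of the $G(t)$ for the standard cover. Let $C_{\ge0}$ be the subcomplex given by $t\ge0$. Its cohomology is finitely generated over $S$, so it has a minimal free resolution $F$, which is bounded. The quotient $C/C_{\ge0}$ consists of $\mathfrak m$-power torsion modules. Hence $F$ represents $G$. All its weights are nonnegative, and
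$$H^q(F)_t=H^q(\mathbf P,G(t))\qquad\text{for }t\ge0.\tag{2.3}$$
We call $F$ *the minimal complex of $G$*.

We claim that
$$F^q=0\qquad\text{for }q<1-\ell.\tag{2.4}$$
Since $R\Gamma_{\mathfrak m}C=0$, we have $R\Gamma_{\mathfrak m}F\simeq(C/C_{\ge0})[-1]$. By (2.2) this has cohomology only in degrees at least $N-\ell+2$. Now let $F^{q_0}$ be the lowest nonzero term of $F$. By minimality, the differential kills the socle of $H^{N+1}_{\mathfrak m}(F^{q_0})$. So $R\Gamma_{\mathfrak m}F$ has nonzero cohomology in degree $N+1+q_0$, and (2.4) follows.

The next lemma turns generators into classes of the kind considered in Section 1.

**Lemma.** *Let $F$ be any minimal complex which represents $G$ and satisfies (2.4). Let $0\ne x\in U^q_w$ and put $b=q+\ell-1$. Suppose that $dx$ lies in a subcomplex $A'=S\otimes U'$, where $U'$ is a sum of spaces $U^{q'}_{w'}$ with $w'<w$ in which at most $a$ different weights occur. If $a+b\le N$, then there is a class*
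$$v\in H^{q+a}(\mathbf P,\Omega^a\otimes G(w))\qquad\text{with}\qquad H^{N-a-b}v\ne0 .$$
*If $dx=0$, one may take $A'=0$, $a=0$, and for $v$ the class of $x$.*

*Proof.* For a bounded complex $K$ of vector bundles put
$$D(K)=\bigoplus_{p,k}\mathbb H^k(\mathbf P,\Omega^p\otimes K).$$
Multiplication by $H$ acts on $D(K)$, and commutes up to sign with connecting homomorphisms. By Bott's formula, for $t\ne0$ the bundles $\Omega^p(t)$ have cohomology only in degree $0$ (if $t>0$) or only in degree $N$ (if $t<0$). So $H\cdot D(\mathcal O(t))=0$. Consequently $H^sD(K)=0$ whenever $K$ has a filtration with $s$ quotients, each a direct sum of shifts of bundles $\mathcal O(t)$ with $t\ne0$.

Let $A$ be the subcomplex $A'\oplus Sx$. Extend $x$ to a bihomogeneous basis of $U$. By (2.1), the basis elements other than $x$ which have degree at least $q$ or weight at most $w$ span a subcomplex of $F$. Let $B$ be the quotient by this subcomplex. After sheafifying and twisting by $\mathcal O(w)$, we obtain exact sequences
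$$0\to A'\to A\to\mathcal O[-q]\to0,\qquad 0\to\mathcal O[-q]\to B\to B'\to0 ,$$
in which $\mathcal O[-q]$ is spanned by $x$. The composition $A\to F\to B$ is equal to $A\to\mathcal O[-q]\to B$.

Filtering $A'$ by weight gives $H^aD(A')=0$. The complex $B'$ consists of negative line bundles in degrees $1-\ell,\dots,q-1$, so filtering it by degree gives $H^bD(B')=0$.

Identify $D(\mathcal O[-q])$ with $\mathbf C[H]/(H^{N+1})$. By the first sequence, $H^a$ lifts to $D(A)$. Let $v$ be the image of a lift in $D(G(w))$. If $H^{N-a-b}v=0$, then $H^{N-b}$ maps to zero in $D(B)$, and so it comes from $D(B')$ under the connecting homomorphism. Multiplying by $H^b$ we get $H^N=0$, which is false. $\square$

### §2.2 The vanishing of odd generators

**Proposition.** *Let $G$ be a bundle of rank $r$ satisfying (2.2), and let $F=S\otimes U$ be its minimal complex. Let $L$ be an integer with $L\ge r+1$ and $N\ge(r+1)L$. Then $U^q_w=0$ whenever*
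$$q\text{ is odd},\qquad q+\ell-1\le L,\qquad w+q\le N-r-\ell+1 .$$

*Proof.* Call a pair $(q,w)$ *low* if $w+q\le N-r-\ell+1$. Suppose that $(q,w)$ is low and that $0\ne x\in U^q_w$. Put
$$U'=\bigoplus\{\,U^{q'}_{w'}:\ w'<w,\ \ w'+q'\le w+q\,\}.$$
By (2.1), $S\otimes U'$ is a subcomplex containing $dx$. All pairs which occur in it are low.

We first show that $w$ is a root of $G$, whatever the parity of $q$. Weights are nonnegative, so at most $w$ of them occur in $U'$. The Lemma in §2.1, with $a=w$, gives a class $v$ such that $H^{N-\kappa}v\ne0$ for
$$\kappa=w+q+\ell-1\le N-r .$$
By part (i) of the Lemma in Section 1 we have $c_r(G(w))H^\kappa=0$. As $r+\kappa\le N$, equation (1.1) shows that $w$ is a root.

Let $m\ge1$ be its multiplicity. What we have just proved applies to all low pairs, so every weight in $U'$ is a root different from $w$. There are at most $r-m$ such roots. We may therefore apply the Lemma in §2.1 a second time, now with $a=r-m$.

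Suppose that $q$ is odd and $q+\ell-1\le L$. We obtain a class $v$ of odd total degree $q+2a$ such that $H^{N-\kappa}v\ne0$ for $\kappa=r-m+L\le N$. Part (ii) of the Lemma in Section 1 and (1.1) give
$$N<r-m+(m+1)(r-m+L)=(m+2)(r-m)+(m+1)L .$$
If $m<r$, then $m+2\le r+1\le L$. So for every $m\le r$ the right side is at most $(r-m)L+(m+1)L=(r+1)L$. This contradicts the assumption on $N$. $\square$

Le Potier's theorem [LP] states that an ample bundle $A$ of rank $r$ on a smooth projective variety $Y$ satisfies
$$H^q(Y,\Omega_Y^p\otimes A^*)=0\qquad\text{for }p+q\le\dim Y-r.\tag{2.5}$$
If $E$ is nef on $\mathbf P$, then $G=E^*$ therefore satisfies (2.2) with $\ell=r$. Taking $L=q+r$ in the Proposition and using (2.3), we obtain the following extension to positive twists.

**Corollary.** *Let $E$ be a nef bundle of rank $r$ on $\mathbf P^N$, and let $q\ge1$ be odd with $N\ge(r+1)(q+r)$. Then*
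$$H^q(\mathbf P^N,E^*(t))=0\qquad\text{for all }t\le N-2r+1-q .$$

## §3. Proof of the Theorem

Let $X$ be the zero scheme of a section of a bundle $E$ of rank $c$. We put $G=E^*$ and regard the section as a map $\sigma:G\to\mathcal O_{\mathbf P}$ with image $I$. A local basis of $G$ at a point of $X$ is mapped to a regular sequence, and $G|_X=I/I^2$ is the conormal bundle $\mathcal N^*$. We set
$$J=n-2c=N-3c .$$
The hypothesis on the dimension reads $N\ge2c(c+1)$.

### §3.1 Negative twists

The bundle $E$ is not assumed to be nef. We show that the smoothness of $X$ nevertheless implies (2.2) with $\ell=2c$. The argument, which passes through the infinitesimal neighborhoods of $X$, is of the kind used in [F] and [PLS].

We claim that for all $b\ge0$
$$H^q(X,\mathcal N^*\otimes S^b\mathcal N^*(t))=0\qquad\text{for }t<0,\ q\le n-c.\tag{3.1}$$
The bundle $\mathcal N(-t)$ is ample, being a quotient of $T_{\mathbf P}(-t)|_X$. So the case $b=0$ follows from (2.5). For $b\ge1$ we tensor the exact sequence
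$$0\to S^b\mathcal N^*\to S^{b-1}\mathcal N^*\otimes\Omega^1_{\mathbf P}\to\cdots\to\Omega^b_{\mathbf P}|_X\to\Omega^b_X\to0$$
with $\mathcal N^*(t)$. Each $\Omega^i_{\mathbf P}$ has a right resolution by sums of copies of $\mathcal O(-i),\dots,\mathcal O$. By induction on $b$, the middle terms thus have no cohomology in degrees at most $n-c$. The last term contributes to (3.1) only through $H^{q-b}(X,\Omega^b_X\otimes\mathcal N^*(t))$, which vanishes by (2.5). This proves the claim.

Fix $t<0$ and $q\le n-c=N-2c$. By (3.1) we have $H^q(G(t)/I^kG(t))=0$ for every $k$, so the map $H^q(I^kG(t))\to H^q(G(t))$ is surjective. Apply Serre duality and pass to the direct limit over $k$. This gives an injection
$$H^q(\mathbf P,G(t))^*\hookrightarrow\varinjlim_k\operatorname{Ext}^{N-q}(I^kG(t),\omega_{\mathbf P})=H^{N-q}(\mathbf P\setminus X,E(-t)\otimes\omega_{\mathbf P}).$$
By the theorems of Barth [Ba] and Ogus [O], every coherent sheaf on the complement of a smooth subvariety of codimension $c$ in $\mathbf P$ has vanishing cohomology in degrees at least $2c-1$. Since $N-q\ge2c$, we conclude that $H^q(\mathbf P,G(t))=0$.

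### §3.2 The equations of low degree

Let $F=S\otimes U$ be the minimal complex of $G$. We apply the Proposition with $r=c$ and $\ell=L=2c$. It shows that $U^q_w=0$ when $w\le J$ and $q\le1$ is odd.

By (2.1), every generator of weight $w\le J$ and even degree $q\le0$ is then a cycle. By minimality it is not a boundary, so $H^q(G(w))\ne0$ by (2.3). This forces $q=0$. Thus
$$U^q_w=0\qquad\text{for }w\le J,\text{ if }q<0\text{ or }q=1.\tag{3.2}$$

Let $y_1,\dots,y_\rho$ be a homogeneous basis of $\bigoplus_{w\le J}U^0_w$, with weights $w_1,\dots,w_\rho$. These generators are cycles, and so they define maps $y_i:\mathcal O(-w_i)\to G$. We claim that these maps are linearly independent at every point of $\mathbf P$.

Suppose that this holds for $y_1,\dots,y_{i-1}$, and let $G_{i-1}$ be the quotient bundle. It is represented by the minimal complex $F/(Sy_1+\dots+Sy_{i-1})$, which still satisfies (2.4). By the last assertion of the Lemma in §2.1, the section $y_i$ of $G_{i-1}(w_i)$ satisfies
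$$H^{N-(2c-1)}y_i\ne0 .$$
In particular $G_{i-1}\ne0$. Since $c+(2c-1)\le N$, part (iii) of the Lemma in Section 1 shows that this section has no zeros. The claim follows by induction. Hence $\rho\le c$, and $G'=G_\rho$ is a vector bundle of rank $c-\rho$.

Put $f_i=\sigma(y_i)\in S_{w_i}$, and let $Z\supset X$ be the scheme defined by $f_1,\dots,f_\rho$. The $y_i$ are everywhere part of a local basis of $G$. Therefore $Z$ is smooth of codimension $\rho$ along $X$. Every component of $Z$ has dimension at least $n\ge c$, and so meets $X$. It follows that $Z$ is a complete intersection of codimension $\rho$.

The map $\sigma$ induces a map $G'|_Z\to\mathcal O_Z$. Near $X$ it is given by the remaining $c-\rho$ members of a regular sequence generating $I$, and away from $X$ it is surjective. Its Koszul complex is thus a resolution of $\mathcal O_X$.

### §3.3 Completion of the proof

The minimal complex of $\mathcal O_{\mathbf P}$ is $S$, so $\sigma$ is induced by a chain map $F\to S$. This map sends $y_i$ to $f_i$. Put
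$$\bar S=S/(f_1,\dots,f_\rho),\qquad \bar F=\big(F/(Sy_1+\dots+Sy_\rho)\big)\otimes_S\bar S .$$
We obtain a chain map $\bar F\to\bar S$ whose sheafification represents $G'|_Z\to\mathcal O_Z$. Consider the complex of free $\bar S$-modules
$$K=\bigoplus_{a=0}^{c-\rho}\operatorname{Sym}^a(\bar F[1]).$$
The symmetric powers are taken in the graded sense. The differential is the derivation which extends the differential of $\bar F[1]$ and the map $\bar F\to\bar S$.

Filter the sheafification $\widetilde K$ by $a$. Locally on $Z$, the sheafification of $\bar F$ is homotopy equivalent to $G'|_Z$, and in characteristic zero symmetric powers preserve homotopy equivalences. So the $a$-th quotient of the filtration has a single cohomology sheaf, namely $\Lambda^aG'|_Z$ in degree $-a$. The first page of the resulting spectral sequence is the Koszul complex of §3.2. Hence $\widetilde K\simeq\mathcal O_X$, and the inclusion $\bar S\subset K$ induces the restriction map $\mathcal O_Z\to\mathcal O_X$.

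Since $Z$ is a complete intersection, we have $H^0(\mathcal O_Z(t))=\bar S_t$ and $H^i(\mathcal O_Z(t))=0$ for $0<i<N-\rho$. The hypercohomology spectral sequence of $\widetilde K(j)$ therefore has only two rows. By (2.4), $\bar F[1]$ lies in degrees at least $-2c$, so $K$ lies in degrees at least $-2c(c-\rho)$. The upper row then lies in total degrees at least
$$N-\rho-2c(c-\rho)\ \ge\ N-2c^2\ \ge\ 2c .$$
It follows that for every $j$
$$H^0(X,\mathcal O_X(j))=H^0(K)_j.\tag{3.3}$$

Now let $j\le J$. All generators of $\bar F$ have nonnegative weight, so only those of weight at most $J$ contribute to $K_j$. By (3.2) and the choice of the $y_i$, they have degree at least $2$ in $\bar F$, hence at least $1$ in $\bar F[1]$. Thus $K_j$ vanishes in negative degrees, and its part of degree zero is $\bar S_j$, which consists of cycles. By (3.3), the restriction map
$$H^0(Z,\mathcal O_Z(j))=\bar S_j\longrightarrow H^0(X,\mathcal O_X(j))$$
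is bijective. As $\bar S_j$ is a quotient of $S_j$, the variety $X$ is $j$-normal.

Finally, if $\rho=c$ then $X=Z$. If $\rho=c-1$, then $G'$ is a line bundle $\mathcal O(-w)$. In that case $X$ is cut out on $Z$ by a section of $\mathcal O_Z(w)$, which is the restriction of a form, so $X$ is again a complete intersection. This proves the theorem. $\square$

### §3.4 Some remarks about the hypotheses

Apart from the assertion that $Z$ is smooth along $X$, the smoothness of $X$ was used only in §3.1. If $E$ is nef, that step can be replaced by (2.5). The other conclusions then hold for every zero scheme of codimension $c$, reduced or not.

Our result does not cover the whole conjecture of Peskine, Van de Ven and Zak. The bundle $E$ is needed for the bound (2.4), so we prove nothing about varieties which are not zero loci. The condition $n\ge c(2c+1)$ is used in the Proposition and in (3.3). In codimension two our range $j\le n-4$ is slightly smaller than the conjectured range $j\le n-2$. Finally, the identity (1.4) does not exclude generators of positive even degree at an integral root. For this reason we obtain the vanishing of $H^1(I(j))$, but not that of the higher groups $H^i(I(j))$.
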